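\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Reflected BSDEs with an irregular obstacle: sharp integrability for existence and for uniqueness, and optimal stopping}
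\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reflected backward stochastic differential equations (RBSDEs) with an arbitrary optional obstacle, in a general filtration carrying a Brownian motion and a Poisson random measure. The driver is monotone in $y$ and Lipschitz in the martingale variables. In the first part we prove existence and uniqueness when the data are uniformly integrable against the stochastic exponentials attached to the Lipschitz condition. In the second part we find the sharp moment conditions in the scale $\Phi(x)=x\exp(g(\log x))$, $g$ concave. The critical function for existence is given by a formula. For bounded jump slopes, uniqueness holds in the class defined by $\Phi$ if and only if an explicit integral diverges. For drivers that do not depend on the jump variable, this condition is $\int^\infty g'(u)^2du=\infty$. In the third part we identify the solution with the value of an optimal stopping problem under $f$-conditional expectations.
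\end{abstract}

\noindent\textbf{MSC:} Primary 60H10, 60G40; secondary 60G07, 60G44.

\noindent\textbf{Keywords:} reflected backward stochastic differential equation, optional obstacle, optimal stopping, $f$-expectation, uniqueness class, strict local martingale.

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) with a Lipschitz driver was built for square-integrable data by Pardoux and Peng \cite{PP}. In a reflected BSDE, a notion due to El Karoui et al.\ \cite{EKPPQ}, a minimal push keeps the solution above an obstacle $\xi$. The solution is then the value of an optimal stopping problem in which rewards are evaluated by the nonlinear expectation generated by the driver $f$ (cf.\ \cite{QS2} for right-continuous obstacles and jumps).

Grigorova, Imkeller, Offen, Ouknine and Quenez \cite{GIOOQ} removed the right-continuity of the obstacle. They proved existence, uniqueness and the link with optimal stopping for a right upper-semicontinuous obstacle in $\cS^2$, a Lipschitz driver and a Brownian--Poisson filtration. The remaining path regularity has since been removed as well. This was done in \cite{GIOQ} for $\cS^2$ obstacles in a general filtration, and by Klimsiak, Rzymowski and S\l omi\'nski \cite{KRS} for $L^p$ data and monotone drivers in a Brownian filtration. As in \cite{BDHPS}, the case $p=1$ of \cite{KRS} needs a driver that is strictly sublinear in $z$. Square-integrable theories now exist for general integrators \cite{PR} and for Meyer $\sigma$-fields \cite{EOO}. Equations with jumps and $L^p$ data, $1<p<2$, are studied in \cite{Yao,KP,EEM}.

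For drivers that grow linearly in the martingale variables, the results we know below every $L^p$, $p>1$, concern Brownian noise. Hu and Tang \cite{HT}, Buckdahn, Hu and Tang \cite{BHT}, and Fan and Hu \cite{FH} solved non-reflected BSDEs with $L\exp(\beta\sqrt{2\log(1+L)})$ terminal values and found the critical $\beta$ (cf.\ also \cite{OKP} and the survey \cite{FHT}). Kim, O and Hwang \cite{KOH} treated reflected equations for $\beta$ above a critical value. The work closest to our existence theorem is that of Ren, Touzi and Yang \cite{RTY}. They solve reflected BSDEs with a Lipschitz driver and a c\`adl\`ag obstacle when the data are uniformly integrable under a family of Girsanov measures.

In the first part of this paper we prove an existence and uniqueness theorem (Theorem \ref{main}) that extends those of \cite{GIOOQ,GIOQ} and, for one-dimensional Brownian noise, that of \cite{RTY} on reflected equations. The obstacle is any optional process, the filtration is general, and the driver depends on the jump variable and has arbitrary growth in $y$. No comparison principle is assumed, so the Girsanov densities of \cite{RTY} are replaced by exponentials that may change sign.

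In the second part we determine which moment conditions give existence and which give uniqueness, among the functions $\Phi(x)=x\exp(g(\log x))$ with $g$ concave.
\begin{itemize}
\item Theorem \ref{exist} gives the critical function $\Psi$ for existence. If the driver does not depend on the jump variable, $\Psi$ is equivalent to the function of \cite{FH}. If it does, with bounded slopes, then $\Psi(x)=x\exp((\kappa+o(1))\log x/\log\log x)$ with an explicit $\kappa$. Under the $L^2_\nu$-Lipschitz condition of \cite{GIOOQ} with a diffuse intensity measure, $\Psi(x)$ is a multiple of $x^2$, so that square integrability cannot be weakened.
\item Theorem \ref{uniq} gives, for bounded jump slopes, a necessary and sufficient condition on $\Phi$ for uniqueness. It is an analogue of T\"acklind's criterion for the heat equation \cite{Ta} (cf.\ \cite{HKS} for related questions on graphs). In the Brownian case the condition is $\int^\infty g'(u)^2du=\infty$. It admits classes larger than all the classes $L\exp(\beta\sqrt{2\log(1+L)})$, and it shows that uniqueness fails in class (D).
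\end{itemize}
To our knowledge, the uniqueness criterion is new already for non-reflected Brownian BSDEs, and the critical function is new for non-reflected BSDEs with jumps. In the third part we extend the optimal stopping characterization of \cite{GIOOQ,GIOQ} to the integrability class of the first part (Theorem \ref{stop}).

Several of our tools come from earlier work. The linearization of the driver is classical (cf.\ \cite{EPQ,Ro,QS1}), and so is the mollification of a monotone driver (cf.\ \cite{BDHPS}). The use of the Gal'chouk--Lenglart formula follows \cite{GIOOQ,GIOQ}. Separating the density from the data by a Young inequality is the idea of \cite{HT}. Our non-uniqueness examples are strict local martingales, which we detect by an explosion under an auxiliary measure, in the spirit of \cite{Fo}.

Section \ref{prel} fixes the notation and Section \ref{rb} proves existence and uniqueness. Section \ref{sharp} contains the two sharp criteria, and Section \ref{os} treats optimal stopping. Section \ref{further} lists what remains open. The Appendix states the quoted results and works out examples.

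\section{Preliminaries}\label{prel}

We work in the setting of \cite{GIOQ}. Fix $T>0$ and a probability space $(\Omega,\cF,P)$ with a right-continuous complete filtration $(\cF_t)_{t\in[0,T]}$. Relative to this filtration, $W$ is a one-dimensional Brownian motion and $N$ is an independent Poisson random measure with compensator $dt\otimes\nu(de)$. Here $\nu$ is a $\sigma$-finite measure, possibly zero, on $E=\R^d\setminus\{0\}$. The compensated measure is $\tilde N$. Our notation is the following.
\begin{itemize}
\item $\cT_{S,T}$ is the set of stopping times with values in $[S,T]$. Stopping times belong to $\cT_{0,T}$ unless stated otherwise.
\item $\|\cdot\|_\nu$ and $\langle\cdot,\cdot\rangle_\nu$ are the norm and scalar product of $L^2_\nu$.
\item An optional process $X$ is of class (D) if the family $(X_\tau)_\tau$ is uniformly integrable. It belongs to $\cS^2$ if $\E[\esssup_\tau X_\tau^2]<\infty$.
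\item $\Delta X_t=X_t-X_{t-}$, $\Delta_+X_t=X_{t+}-X_t$, $\overline X_t=\limsup_{s\uparrow t,\,s<t}X_s$, and $\sgn0=0$.
\item Local martingales are c\`adl\`ag, and localizing sequences are eventually equal to $T$.
\item $c$ is a positive constant that may change from line to line.
\end{itemize}

A local martingale $M$ with $M_0=0$ can be written $M=\int Z\,dW+\iint k\,d\tilde N+M^\perp$ (cf.\ \cite[III.4.20 and III.4.24]{JS}). Here $Z_tdt=d\langle M^c,W\rangle_t$, and $k$ is the conditional expectation of $\Delta M$, under the measure $P(d\omega)N(\omega;dt,de)$, given the predictable $\sigma$-field of $\Omega\times[0,T]\times E$. We call $(Z,k)$ the \emph{coefficients} of $M$. They are linear in $M$, and $Z_t^2dt\le d\langle M^c\rangle_t$. For $\phi\ge0$ predictable and $\chi\ge0$ convex, Jensen's inequality gives
\begin{equation}\label{jensen}
\E\int_0^T\!\!\int_E\phi_t(e)\chi(k_t(e))\,\nu(de)dt\le\E\int_0^T\!\!\int_E\phi_t(e)\chi(\Delta M_t)\,N(dt,de).
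\end{equation}

We fix $K\ge0$ and a nonempty set $\Theta$ of nonnegative functions on $E$ with $K_1:=\sup_{\theta\in\Theta}\|\theta\|_\nu<\infty$. The elements of $\Theta$ bound the slopes of the driver in the jump variable. For measurable $k$ put
\[
\|k\|_\Theta=\sup_{\theta\in\Theta}\int_E\theta|k|\,d\nu\le K_1\|k\|_\nu .
\]
We fix a sequence $(\theta^j)$ that is $L^2_\nu$-dense in $\Theta$. By Fatou's lemma, the supremum may be taken over this sequence. Let $\mathbb L$ be the space of measurable functions that are $\|\cdot\|_\Theta$-limits of elements of $L^2_\nu$.

\begin{definition}[Admissible driver]\label{driver}
A map $f:\Omega\times[0,T]\times\R^2\times L^2_\nu\to\R$, measurable for the product of the predictable and Borel $\sigma$-fields, is an \emph{admissible driver} if
\begin{itemize}
\item[(a)] $|f(t,y,z,k)-f(t,y,z',k')|\le K|z-z'|+\|k-k'\|_\Theta$;
\item[(b)] for some constant $\mu\ge0$, the map $y\mapsto f(t,y,z,k)-\mu y$ is continuous and nonincreasing;
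\item[(c)] $\int_0^T|f(t,y,0,0)|dt<\infty$ a.s.\ for every $y$.
\end{itemize}
We write $f^0_t=f(t,0,0,0)$.
\end{definition}

By (a), $f$ extends by continuity to $k\in\mathbb L$, and (a), (b) are preserved. Let $\pi_n(x)=(-n)\vee x\wedge n$, and let $E_n\uparrow E$ have finite measure. Then $\pi_n(k)\one_{E_n}\to k$ in $\mathbb L$, so the extension is predictable along predictable arguments. A predictable Lipschitz driver in the sense of \cite{GIOOQ} is admissible with $\Theta=\{\theta\ge0:\|\theta\|_\nu\le K\}$.

A \emph{kernel} is a predictable pair $(b_t,\theta_t(e))$ such that $|b|\le K$ and, for each $(\omega,t)$, $|\theta_t|$ is dominated by an element of $\Theta$. Let $\cG$ be the set of solutions of
\[
d\Gamma_t=\Gamma_{t-}\Big(b_t\,dW_t+\int_E\theta_t(e)\tilde N(dt,de)\Big),\qquad\Gamma_0=1,
\]
as $(b,\theta)$ ranges over the kernels. These processes may vanish or change sign. For $q\ge2$ and $\theta\ge0$ put
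\[
\Lambda_\theta(q)=\tfrac12K^2q(q-1)+\int_E\big((1+\theta)^q-1-q\theta\big)d\nu,\qquad
\Lambda(q)=\sup_{\theta\in\Theta}\Lambda_\theta(q),\qquad c_0=e^{T\Lambda(2)/2}.
\]
The function $\Lambda$ is nondecreasing and lower semicontinuous. It is finite at $q$ exactly when $\Theta$ is bounded in $L^q_\nu$.

\begin{lemma}\label{mom}
If $\Gamma\in\cG$ and $\Lambda(q)<\infty$, then $|\Gamma_t|^qe^{-t\Lambda(q)}$ is a supermartingale. In particular, $\Gamma$ is a square-integrable martingale and $\E[\Gamma_\tau^2\mid\cF_\sigma]\le c_0^2\Gamma_\sigma^2$ for $\sigma\le\tau$.
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $|\Gamma|^q$ is $|\Gamma|^q\big(\frac12q(q-1)b^2+\int(|1+\theta|^q-1-q\theta)d\nu\big)$. The expression
\begin{equation}\label{taylor}
|1+x|^q-1-qx=q(q-1)x^2\int_0^1(1-s)|1+sx|^{q-2}ds
\end{equation}
does not decrease when $x$ is replaced by any $x'\ge|x|$. Hence the drift is at most $\Lambda(q)|\Gamma|^q$.
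\end{proof}

\begin{definition}[The class $\cD$]
For $X$ optional, let $\|X\|_\cD=\sup_{\Gamma\in\cG}\sup_\tau\E|\Gamma_\tau X_\tau|$. We write $X\in\cD$ if $\|(|X|-L)^+\|_\cD\to0$ as $L\to\infty$.
\end{definition}

For $\Theta=\{0\}$ this is the integrability condition of \cite{RTY}. The class $\cD$ is a vector space. By the Cauchy--Schwarz inequality it contains every $X$ such that $X^2$ is of class (D), and hence it contains $\cS^2$. For any event $H$ we have $\E[|\Gamma_\tau X_\tau|;H]\le\|(|X|-L)^+\|_\cD+c_0LP(H)^{1/2}$. Therefore, for $X\in\cD$,
\begin{equation}\label{ui}
\|X\|_\cD<\infty\quad\text{and}\quad\sup_{\Gamma\in\cG}\sup_\tau\E[|\Gamma_\tau X_\tau|;H]\to0\ \text{ as }P(H)\to0 .
\end{equation}
In particular, $X$ and all the processes $\Gamma X$ are of class (D).

\section{Reflected BSDE whose obstacle is not square-integrable}\label{rb}

An \emph{obstacle} is an optional process $\xi$ with values in $[-\infty,\infty)$ such that $\xi_T$ is finite. Taking $\xi=-\infty$ on $[0,T)$ gives a non-reflected BSDE.

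\begin{definition}\label{sol}
Let $f$ be an admissible driver and $\xi$ an obstacle. A \emph{solution} of the RBSDE with parameters $(f,\xi)$ is a quadruple $(Y,M,A,C)$ with the following properties.
\begin{itemize}
\item $Y$ is real-valued and optional. $M$ is a local martingale with $M_0=0$, whose coefficients $(Z,k)$ satisfy $k_t\in\mathbb L$ a.e.\ and $\int_0^T\|k_t\|_\Theta dt<\infty$ a.s.
\item $A$ and $C$ are nondecreasing and right-continuous. $A$ is predictable with $A_0=0$. $C$ is adapted and purely discontinuous, with $C_{0-}=0$ and $C_T=C_{T-}$.
\item Almost surely, for all $t\in[0,T]$,
\begin{gather}
Y_t=\xi_T+\int_t^Tf(s,Y_s,Z_s,k_s)ds-(M_T-M_t)+A_T-A_t+C_{T-}-C_{t-},\label{eq}\\
Y_t\ge\xi_t,\qquad\int_{]0,T]}\one_{\{Y_{s-}>\overline\xi_s\}}dA_s=0,\qquad\one_{\{Y_t>\xi_t\}}\Delta C_t=0.\label{sko}
\end{gather}
\end{itemize}
\end{definition}

\begin{remark}\label{mu}
Multiplying $Y$ and $\xi$ by $e^{\mu t}$ replaces $f$ by $e^{\mu t}f(t,e^{-\mu t}y,e^{-\mu t}z,e^{-\mu t}k)-\mu y$. This driver is admissible with the same $K$ and $\Theta$, and it is nonincreasing in $y$. All the classes of processes in this paper are invariant under this change. We therefore take $\mu=0$ in the proofs.
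\end{remark}

\begin{remark}\label{sign}
Let $Y,Y'$ solve RBSDEs with obstacles $\xi,\xi'$, and suppose that $Y'\ge\xi$ and $Y\ge\xi'$ on $[0,\tau[$. Put $U=Y-Y'$. By \eqref{sko}, $Y_{s-}\le\overline\xi_s\le Y'_{s-}$ for $dA$-a.e.\ $s\le\tau$, and $Y_s=\xi_s\le Y'_s$ if $s<\tau$ and $\Delta C_s>0$. By symmetry,
\[
\sgn(U_-)\,d(A-A')\le0\ \text{ on }]0,\tau],\qquad\sgn(U)\,\Delta(C-C')\le0\ \text{ on }[0,\tau[.
\]
In particular, $|U_s|\le|U_{s+}|$ for $s<\tau$.
\end{remark}

Most of our estimates rest on the next lemma. It concerns optional processes of the form
\begin{equation}\label{U}
U_t=U_0-\int_0^t(F'_s+F''_s)ds+M_t-A_t-C_{t-}.
\end{equation}
Here $M$ is as in Definition \ref{sol}, $A$ and $C$ are differences of processes as in that definition, and $F',F''$ are predictable and a.s.\ integrable. Drivers evaluated along solutions are made predictable by using $Y_{s-}$ in place of $Y_s$.

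\begin{lemma}[Linearization]\label{lin}
Let $U$ be as in \eqref{U}. Suppose that $U\in\cD$ or that $\Theta$ is bounded in $L^\infty_\nu$. Let $\sigma$ be a stopping time and $\varepsilon>0$.

\emph{(i)} Suppose that $|F'|\le K|Z|+\|k\|_\Theta$. Then there are $\Gamma\in\cG$, equal to $1$ on $[0,\sigma]$, and a local martingale $\widehat M$, null on $[0,\sigma]$, such that $|U_\sigma|\le|\Gamma_tU_t|+J_t-\widehat M_t$ for $t\ge\sigma$, where
\[
J_t=\int_\sigma^t|\Gamma_s|\big(\sgn(U_s)F''_s+\varepsilon\big)ds+\int_{]\sigma,t]}|\Gamma_{s-}|\sgn(U_{s-})dA_s+\sum_{\sigma\le s<t}|\Gamma_s|\sgn(U_s)\Delta C_s .
\]

\emph{(ii)} Suppose instead that $F'\le K|Z|+\sup_{\theta\in\Theta}\int(\theta k^++(\theta\wedge1)k^-)d\nu$. Then the same holds with $\Gamma\ge0$, with $U^+$ in place of $|U|$, and with $\one_{(0,\infty)}$ in place of $\sgn$.
\end{lemma}

\begin{proof}
(i) Let $j=j(\omega,t)$ be the first index with $\int\theta^j|k_t|d\nu\ge\|k_t\|_\Theta-\varepsilon$. Put
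\[
a=\frac{F'}{K|Z|+\int\theta^j|k|d\nu+\varepsilon}\in[-1,1],\qquad b=aK\sgn Z,\qquad\theta=a\theta^j\sgn k
\]
on $]\sigma,T]$. Take $(b,\theta)=0$ on $[0,\sigma]$ and on the null set where $\|k\|_\Theta=\infty$. This is a kernel, and $|F'-bZ-\int\theta k\,d\nu|\le\varepsilon$ a.e.\ on $]\sigma,T]$. Let $\Gamma$ be its exponential.

The bracket $[\Gamma,M]$ has locally integrable variation. If $\Theta$ is bounded in $L^\infty_\nu$, this holds because $\Gamma$ is locally bounded. If $U\in\cD$, stop at the first time $\tau$ at which $|\Gamma|$, $|U|$ or the variation of the bracket exceeds $R$. Since $N$ has no atom at a predictable time, $\Delta A=0$ and $\Delta M=\Delta U$ at the atoms of $N$. The jump of the bracket at $\tau$ is thus bounded by $(|\Gamma_\tau|+R)(|U_\tau|+R)$, which is integrable.

By the definition of the coefficients, the compensator of $[\Gamma,M]$ is $\int\Gamma_-(bZ+\int\theta k\,d\nu)dt$. Also $[\Gamma,A]=0$. The product rule (Theorem \ref{GL}) shows that
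\begin{equation}\label{prod}
\Gamma_tU_t+\int_0^t\Gamma_s\Big(F'_s+F''_s-b_sZ_s-\int_E\theta_sk_s\,d\nu\Big)ds+\int_{]0,t]}\Gamma_{s-}dA_s+\sum_{s<t}\Gamma_s\Delta C_s
\end{equation}
is $U_0$ plus a local martingale. It remains to apply the convexity inequality \eqref{convex} to $|\Gamma U|$.

(ii) Choose $\theta^j$ within $\varepsilon$ of the supremum. Take $b=K\sgn Z$ and $\theta=\theta^j\one_{\{k>0\}}-(\theta^j\wedge1)\one_{\{k<0\}}$ on $]\sigma,T]$. Then $\theta\ge-1$, so $\Gamma\ge0$, and $F'\le bZ+\int\theta k\,d\nu+\varepsilon$. Apply \eqref{convex} to $(\Gamma U)^+$.
\end{proof}

We use the lemma in the following way. Suppose that $\Gamma U$ stopped at $\tau\ge\sigma$ is of class (D), and that $J\le J'$ on $[\sigma,\tau]$ with $J'$ nonnegative and nondecreasing. Localizing $\widehat M$ gives
\begin{equation}\label{use}
|U_\sigma|\le\E\big[|\Gamma_\tau U_\tau|+J'_\tau\mid\cF_\sigma\big],
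\end{equation}
and likewise for $U^+$ in case (ii).

\begin{theorem}[Existence and uniqueness]\label{main}
Let $f$ be an admissible driver and $\xi$ an obstacle. The RBSDE with parameters $(f,\xi)$ has at most one solution with $Y\in\cD$. It has one if the process
\[
\eta_t:=\xi_t^++|\xi_T|\one_{\{t=T\}}+\int_0^t|f^0_s|ds
\]
belongs to $\cD$.
\end{theorem}

Since $Y\ge\xi$ and $Y_T=\xi_T$, the condition on $\xi$ is necessary for a solution in $\cD$.

\begin{proof}
\textbf{Step 1: uniqueness.} Let $U=Y-Y'$ be the difference of two solutions in $\cD$. It has the form \eqref{U} with
\[
F'=f(\cdot,Y',Z,k)-f(\cdot,Y',Z',k'),\qquad F''=f(\cdot,Y,Z,k)-f(\cdot,Y',Z,k).
\]
We have $\sgn(U)F''\le0$, so $J_t\le\varepsilon\int_0^t|\Gamma_s|ds$ by Remark \ref{sign}. Inequality \eqref{use} with $\tau=T$ gives $\E|U_\sigma|\le\varepsilon c_0T$ for all $\sigma$ and $\varepsilon$. Hence $Y=Y'$ by \eqref{weak}. The right jumps give $C=C'$. Then $M-M'$ is a predictable local martingale of finite variation, so $M=M'$, and finally $A=A'$.

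\medskip\noindent\textbf{Step 2: approximation and domination.} Put $\xi^n=\pi_n(\xi)$ and
\[
f_n(t,y,z,k)=\frac n2\int_{-1/n}^{1/n}\pi_n\big(f(t,y+u,z,k)\big)du .
\]
The driver $f_n$ is bounded, admissible, and Lipschitz in $y$. Theorem \ref{L2} gives a solution $(Y^n,M^n,A^n,C^n)$ for $(f_n,\xi^n)$, with $Y^n\in\cS^2\subset\cD$ and $M^n$ square-integrable. We claim that $B:=\sup_n|Y^n|$ satisfies, for $L\ge0$,
\begin{equation}\label{dom}
\big\|\big(B-c_0(L+T+1)\big)^+\big\|_\cD\le\|(\eta-L)^+\|_\cD .
\end{equation}

Fix $\sigma$, $\Gamma^0\in\cG$ and an integer $m$. Choose an $\cF_\sigma$-measurable index $n\le m$ that maximizes $|Y^n_\sigma|$, and write $Y=Y^n$ on $[\sigma,T]$. Let $\tau$ be the d\'ebut of the optional set
\[
O=\{t\ge\sigma:\ |Y_t|\le1+\xi_t^+\ \text{ or }\ t=T\}.
\]
On $[\sigma,\tau[$ we have $|Y|>1$, so $\sgn(Y)f_n(\cdot,Y,0,0)\le|f^0|$. At the points of this interval where $Y>0$ we have $Y>1+\xi^n$. By \eqref{sko}, $\sgn(Y_-)dA^n\le0$ on $]\sigma,\tau]$ and $\sgn(Y)\Delta C^n\le0$ on $[\sigma,\tau[$.

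For each value of $n$, apply Lemma \ref{lin} to $Y^n$ with $F''=f_n(\cdot,Y^n,0,0)$ and $\varepsilon=1$. Let $\Gamma\in\cG$ follow the kernel of $\Gamma^0$ up to $\sigma$, and afterwards the kernel obtained for the chosen index. Since $|\Gamma|$ is a submartingale, \eqref{use} gives
\[
|\Gamma^0_\sigma Y_\sigma|\le\E\big[|\Gamma_\tau|(X_\tau+T+1)\mid\cF_\sigma\big],\qquad X_t:=|Y_t|-1+\int_0^t|f^0_s|ds .
\]
By Lemma \ref{mom}, it follows that
\begin{equation}\label{dom2}
\E\big[|\Gamma^0_\sigma|\big(|Y_\sigma|-c_0(L+T+1)\big)^+\big]\le\E\big[|\Gamma_\tau|(X_\tau-L)^+\big].
\end{equation}
We have $X\le\eta$ on $O$, but $\tau$ need not belong to $O$. Where it does not, $|Y_\tau|\le|Y_{\tau+}|$. Indeed, there is no right jump if $Y_\tau>0$, and $Y_{\tau+}\le Y_\tau$ if $Y_\tau<0$. Apply the section theorem to $O\cap[\tau,\tau+1/j]$ with error $2^{-j}$. Use the value $T$ on the exceptional set and the value $\tau$ on $\{\tau\in O\}$. This gives stopping times $\tau_j\in O$ with $\tau_j\to\tau$ and $X_\tau\le\liminf_jX_{\tau_j}$ a.s. By Fatou's lemma, the right side of \eqref{dom2} is at most $\|(\eta-L)^+\|_\cD$. Letting $m\to\infty$ proves \eqref{dom}. Thus $B\in\cD$, and $B$ has bounded paths by \eqref{weak}.

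\medskip\noindent\textbf{Step 3: local estimates.} For an integer $R\ge1$ let $\psi_R(t)=\sup_{|y|\le R+1}|f(t,y,0,0)|$. By monotonicity in $y$, this process is a.s.\ integrable. Choose $a_R$ with $P(\int_0^T\psi_Rdt>a_R)\le1/R$, and put
\[
\tau_R=\inf\Big\{t:\ B_t>R\ \text{ or }\int_0^t\psi_Rds>a_R\Big\}\wedge T .
\]
Then $P(\tau_R<T)\to0$. We fix $R$ and write $\tau=\tau_R$.

We first bound the large values of $k^n$. For $L\ge2R$ we claim that
\begin{equation}\label{big}
\sup_n\E\int_0^\tau\big\|(|k^n_t|-L)^+\big\|_\Theta dt\le\beta_L:=e^{TK_1^2}\|(B-L/2)^+\|_\cD .
\end{equation}
Note that $\beta_L\to0$. Let $\theta_t$ be predictable with values in $\{\theta^j\}$, and let $\Gamma$ have the kernel $(0,\theta\one_{\{\theta>1\}})$. Since $\int_{\{\theta_t>1\}}\theta_td\nu\le K_1^2$, we have $\Gamma_t\ge e^{-TK_1^2}\theta_t(e)$ at each atom $(t,e)$ of $N$. At such an atom $\Delta M^n_t=\Delta Y^n_t$. This jump is at most $2R$ in absolute value if $t<\tau$, and at most $B_\tau+R$ if $t=\tau$. So \eqref{jensen} gives
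\[
\E\int_0^\tau\!\!\int_E\theta_t\,(|k^n_t|-L)^+d\nu\,dt\le e^{TK_1^2}\,\E[\Gamma_\tau(B_\tau-L/2)^+]\le\beta_L .
\]
Choosing at each time the best of $\theta^1,\dots,\theta^j$ and letting $j\to\infty$ yields \eqref{big}.

Next let $\chi(x)=\sqrt{1+x^2}-1$. This function is convex and comparable to $x^2\wedge|x|$, and $\chi(x+x')\le2\chi(x)+2\chi(x')$. For a local martingale $M$ put
\[
\cQ(M)=\E\Big[\langle M^c\rangle_\tau+\sum_{s\le\tau}\chi(\Delta M_s)\Big].
\]
By \eqref{jensen}, and by Davis' inequality with the jumps split at size $1$,
\begin{equation}\label{Q}
\E\int_0^\tau\big(Z_t^2+\big\||k_t|\wedge L\big\|_\nu^2\big)dt\le c_L\cQ(M),\qquad\E\sup_{t\le\tau}|M_t|\le c\big(\cQ(M)^{1/2}+\cQ(M)\big).
\end{equation}

Let $U$ be either $Y^n-R$, or $Y^n-Y^m$ with $n,m>R$. Write it as in \eqref{U}, with $F=F'+F''$. In the second case, $\xi\le R$ on $[0,\tau[$, so $\xi^n=\xi\vee(-n)\le Y^m$ and $\xi^m\le Y^n$ there, and Remark \ref{sign} applies. In the first case $U\le0$ on $[0,\tau[$. In both cases, the terms due to $A$ and $C$ in the formula of Theorem \ref{GL} for $\chi(U_\tau)$ are nonnegative.

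For $|x|\le2R$ and all $h$ we have $\chi''(x)\ge c$ and $\chi(x+h)-\chi(x)-\chi'(x)h\ge c\chi(h)$, with $c$ depending on $R$. At a predictable time $\rho$ we have $\Delta A_\rho=-\E[\Delta U_\rho\mid\cF_{\rho-}]$. Jensen's inequality thus gives $\E\sum_{s\le\tau}\chi(\Delta A_s)\le\E\sum_{s\le\tau}\chi(\Delta U_s)$, and hence $\E\sum_{s\le\tau}\chi(\Delta M_s)\le4\E\sum_{s\le\tau}\chi(\Delta U_s)$. Taking expectations in the formula for $\chi(U_\tau)$, we obtain
\begin{equation}\label{energy}
\cQ(M)\le c_R\Big(\E|U_\tau|+\E\int_0^\tau(|U_t|\wedge1)|F_t|dt\Big).
\end{equation}

On $[0,\tau[$ we have
\begin{equation}\label{G}
|f_n(\cdot,Y^n,Z^n,k^n)|\le G^n:=\psi_R+K|Z^n|+\|k^n\|_\Theta,\qquad
\|k^n\|_\Theta\le K_1\big\||k^n|\wedge L\big\|_\nu+\big\|(|k^n|-L)^+\big\|_\Theta .
\end{equation}
Take $U=Y^n-R$ and $L=2R$. Then \eqref{big}--\eqref{G} give $\cQ(M^n)\le c(1+\cQ(M^n)^{1/2})$ with $c$ independent of $n$. As $\cQ(M^n)$ is finite, it is bounded in $n$. For every $L\ge2R$, $G^n\one_{[0,\tau]}$ is therefore dominated by the sum of a fixed integrable process, a sequence bounded in $L^2$, and a term of $L^1$ norm at most $\beta_L$. Hence $(G^n\one_{[0,\tau]})_n$ is uniformly integrable for $dP\otimes dt$.

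\medskip\noindent\textbf{Step 4: convergence of $Y^n$.} Let $m>n>R$, $U=Y^n-Y^m$ and $\sigma\le\tau$. Apply Lemma \ref{lin} with $\varepsilon=1/n$ and
\[
F''=f_n(\cdot,Y^n,Z^n,k^n)-f_m(\cdot,Y^m,Z^n,k^n).
\]
Put $w=f(\cdot,(Y^n+Y^m)/2,Z^n,k^n)$. Before $\tau$, where $|U|>2/n$, monotonicity gives
\[
\sgn(U)F''\le|\pi_n(w)-\pi_m(w)|\le(G^n-n)^+ .
\]
Let $\rho=\tau\wedge\inf\{t:|\Gamma_t|>R\}$ and $\rho'=\rho\wedge\inf\{t\ge\sigma:|U_t|\le2/n\}$. By the last assertion of Remark \ref{sign}, $|U_{\rho'}|\le2/n$ on $\{\rho'<\rho\}$. So \eqref{use}, applied on $[\sigma,\rho']$, gives
\[
\E|U_\sigma|\le\frac{2c_0+RT}n+\|(\eta-n)^+\|_\cD+R\,\E\int_0^\tau(G^n_t-n)^+dt+2\E[|\Gamma_\rho|B_\rho;\rho<T].
\]
For an arbitrary $\sigma$ we use this bound at $\sigma\wedge\tau$ and add $2\E[B_\sigma;\tau<T]$. The first three terms tend to $0$ as $n\to\infty$. Since $P(\rho<T)\le P(\tau_R<T)+c_0^2/R^2$, the two terms containing $B$ tend to $0$ as $R\to\infty$ by \eqref{ui}, uniformly in $n$, $m$ and $\sigma$. Hence $\sup_\sigma\E|Y^n_\sigma-Y^m_\sigma|\to0$. By \eqref{weak}, a subsequence converges uniformly a.s.\ to an optional process $Y$. We have $|Y|\le B$, so $Y\in\cD$. Moreover $Y\ge\xi$ and $Y_T=\xi_T$.

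\medskip\noindent\textbf{Step 5: passage to the limit.} By \eqref{energy} and the uniform integrability from Step 3, $\cQ(M^n-M^m)\to0$ for each $R$. By \eqref{Q}, the martingales $M^n$ stopped at $\tau_R$ converge in $\mathcal H^1$. Thus $M^n$ converges uniformly in probability to a local martingale $M$, and $\cQ(M^n-M)\to0$ by Fatou's lemma.

Let $(Z,k)$ be the coefficients of $M$. By \eqref{Q}, on $[0,\tau]$ we have $Z^n\to Z$ in $L^2$, and $k^n\to k$ a.e.\ along a subsequence. So $k$ also satisfies the bound \eqref{big}. From
\[
|k^n-k|\le|k^n-k|\wedge2L+(|k^n|-L)^++(|k|-L)^+
\]
we get $\limsup_n\E\int_0^\tau\|k^n_t-k_t\|_\Theta dt\le2\beta_L$ for all large $L$, so the limit is $0$. In particular, $M$ is as required in Definition \ref{sol}. By (a) and (b) of Definition \ref{driver}, $f_n(\cdot,Y^n,Z^n,k^n)\to f(\cdot,Y,Z,k)$ in measure on $[0,\tau]$. By \eqref{G} the convergence holds in $L^1$.

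Along a subsequence, $V^n:=A^n+C^n_-$ therefore converges uniformly a.s.\ to a predictable nondecreasing process $V$. Put $C_t=\sum_{s\le t,\,s<T}\Delta_+V_s$ and $A=V-C_-$. These processes have the required form, and \eqref{eq} holds.

We check \eqref{sko} path by path. If $Y_t>\xi_t$ and $t<T$, then $Y^n_t>\xi^n_t$ for large $n$. So $\Delta_+V^n_t=0$, and $\Delta C_t=0$. If $Y_{t-}>\overline\xi_t$, there are $a>0$ and a rational $r<t$ such that $Y\ge\xi+2a$ on $[r,t[$. For large $n$ we then have $Y^n\ge\xi^n+a$ on $[r,t[$, so $V^n_t=V^n_r$. Hence $A_t=A_r$. Each of the countably many sets $\{t>r:A_t=A_r\}$ is $dA$-null, which completes the proof.
\end{proof}

\section{Sharp integrability conditions}\label{sharp}

In this section we assume $\Lambda\not\equiv0$, so that the driver is allowed to depend on $z$ or on $k$.

\begin{definition}[Gauge]
A \emph{gauge} is a function $\Phi(x)=x\exp(g(\log x))\one_{\{x\ge1\}}$, where $g$ is continuous, concave, increasing and unbounded on $[0,\infty)$, with $g(0)=0$. We write $g'>0$ for the right derivative. We denote by $\cD_\Phi$ the set of optional processes $X$ such that $\Phi(|X|)$ is of class (D).
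\end{definition}

\subsection{The critical function for existence}

\begin{assumption}\label{qstar}
The set of $q\in[2,\infty]$ such that $\Theta$ is bounded in $L^q_\nu$ has a largest element $q_*$.
\end{assumption}

This holds if $\Theta$ is bounded in $L^\infty_\nu$. It also holds for the Lipschitz condition of \cite{GIOOQ} (Example \ref{ball}). Define
\begin{equation}\label{Psi}
\Psi(x)=\inf\Big\{\big(x^qe^{T\Lambda(q)}\big)^{1/(q-1)}:\ q\ge2,\ \Lambda(q)<\infty\Big\},\qquad x\ge0 .
\end{equation}
On $[1,\infty)$, $\Psi$ is a constant multiple of a gauge. We define $\cD_\Psi$ in the same way as $\cD_\Phi$.

\begin{theorem}[Existence classes]\label{exist}
Suppose that Assumption \ref{qstar} holds.

\emph{(i)} We have $\cD_\Psi\subset\cD$. Hence the RBSDE has a unique solution in $\cD$ whenever $\eta\in\cD_\Psi$.

\emph{(ii)} Let $\Phi$ be a gauge with $\liminf_{x\to\infty}\Phi(x)/\Psi(x)=0$, and let $f(z,k)=K|z|+\|k^+\|_\Theta$. There is an obstacle $\xi\ge0$ in $\cD_\Phi$ such that the RBSDE with parameters $(f,\xi)$ has no solution at all.
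\end{theorem}

\begin{proof}
(i) Put $\Psi^\circ(\gamma)=\sup_q\gamma^qe^{-T\Lambda(q)}$, over the same $q$ as in \eqref{Psi}. If $\gamma x>\Psi(x)$, then $x<\gamma^{q-1}e^{-T\Lambda(q)}$ for some $q$. Therefore
\begin{equation}\label{young}
\gamma x\le\Psi(x)+\Psi^\circ(\gamma)\qquad(x,\gamma\ge0).
\end{equation}
Let $I$ be the set of the numbers $q_j=\max\{q\ge2:T\Lambda(q)\le T\Lambda(2)+j\}$, $j=0,1,\dots$ Then $q_0=2$. For each $q$ with $\Lambda(q)<\infty$ there is $q'\in I$ with $q'\ge q$ and $T\Lambda(q')\le T\Lambda(q)+1$. Using $q'$ if $\gamma\ge1$ and $q_0$ if $\gamma<1$, we get
\[
\Psi^\circ(\gamma)\le e\sum_{q\in I}\gamma^qe^{-T\Lambda(q)} .
\]
If $q_*<\infty$, the set $I$ is finite. If $q_*=\infty$, then $\Lambda(q)\le e^{cq}$ by \eqref{taylor}, so $q_j$ is at least a positive multiple of $\log j$. In both cases there is $a\ge1$ with $\sum_{q\in I}a^{-q}<\infty$. Lemma \ref{mom} now gives $\E\Psi^\circ(\delta|\Gamma_\tau|/a)\le c\delta^2$ for all $\Gamma\in\cG$, all $\tau$ and $0<\delta\le1$. By \eqref{young},
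\[
\E\big[|\Gamma_\tau X_\tau|;|X_\tau|>L\big]\le\frac a\delta\,\E\big[\Psi(|X_\tau|);|X_\tau|>L\big]+ca\delta .
\]
For $X\in\cD_\Psi$, let $L\to\infty$ and then $\delta\to0$.

(ii) Choose $x_j\to\infty$ with $\Phi(x_j)\le2^{-j}\Psi(x_j)$, and put $p=p_j=1+g'(\log x_j)$. By concavity, $\Phi(x)\le\Phi(x_j)(x/x_j)^p$ for all $x\ge0$. If $p>2$, then $\Phi(x_j)\ge x_j^2\ge\Psi(x_j)/c_0^2$. After discarding finitely many $j$ we thus have $1<p\le2$.

Let $q=p/(p-1)$. By monotone convergence, $\Lambda(q)$ is the supremum of $\Lambda_\theta(q)$ over the bounded $\theta\ge0$ that are dominated by an element of $\Theta$. Whether or not $\Lambda(q)$ is finite, one such $\theta$ satisfies
\[
x_j^pe^{(p-1)T\Lambda_\theta(q)}\ge\Psi(x_j)/2 .
\]
Let $\Gamma^j>0$ have the constant kernel $(K,\theta)$. Then $(\Gamma^j_t)^qe^{-t\Lambda_\theta(q)}$ is a martingale. The variable $\zeta_j=j(\Gamma^j_T)^{q-1}e^{-T\Lambda_\theta(q)}$ satisfies
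\[
\E[\Gamma^j_T\zeta_j\mid\cF_0]=j,\qquad\E\Phi(\zeta_j)\le\Phi(x_j)\,x_j^{-p}j^pe^{-(p-1)T\Lambda_\theta(q)}\le2j^22^{-j}.
\]
Hence $\zeta=\sup_j\zeta_j$ satisfies $\E\Phi(\zeta)<\infty$, and $\xi_t=\zeta\one_{\{t=T\}}$ belongs to $\cD_\Phi$.

Suppose that there is a solution. Then $Y\ge0$. The process $\Gamma^j$ is locally bounded, so \eqref{prod} applies to $\Gamma^jY$. Since $f(Z,k)\ge KZ+\int\theta k\,d\nu$, the process $\Gamma^jY-Y_0$ is a local martingale minus a nondecreasing process. Fatou's lemma gives $Y_0\ge\E[\Gamma^j_T\zeta\mid\cF_0]\ge j$ for all large $j$, which is impossible.
\end{proof}

\subsection{Characterization of the uniqueness classes}

We now assume that $\Theta$ is bounded in $L^\infty_\nu$. Put
\[
\kappa=\log\Big(1+\sup_{\theta\in\Theta}\|\theta\|_\infty\Big),\qquad
\lambda(r)=\begin{cases}r&\text{if }\kappa=0,\\ \Lambda(1+r)&\text{if }\kappa>0,\end{cases}\qquad r\ge1,
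\]
and $\lambda(r)=\lambda(1)$ for $r<1$. Consider the following condition on a gauge $\Phi$:
\begin{equation}\label{T}
\int_1^\infty\frac{g'(u)}{\lambda\big(1/g'(u)\big)}\,du=\infty .
\end{equation}

\begin{theorem}[Uniqueness classes]\label{uniq}
Let $\Theta$ be bounded in $L^\infty_\nu$ and let $\Phi$ be a gauge.

\emph{(i)} Suppose that \eqref{T} holds. For every admissible driver and every obstacle, the RBSDE has at most one solution with $Y$ in the set $\cD\cup\{X:\sup_\tau\E\Phi(|X_\tau|)<\infty\}$.

\emph{(ii)} Suppose that \eqref{T} fails. There is a linear driver $f(t,z,k)=Kz+\langle\theta_t,k\rangle_\nu$, with $\theta$ predictable and $\Theta$-valued, such that the RBSDE with obstacle $\xi=0$ has, besides the zero solution, a solution with $Y\in\cD_\Phi$, $Y\not\equiv0$ and $A=C=0$.
\end{theorem}

\begin{proof}
If $g'(\infty)>0$, then \eqref{T} holds and $\Phi(x)\ge x^p$ on $[1,\infty)$ for some $p>1$. By H\"older's inequality and Lemma \ref{mom}, the set in (i) is then $\cD$, and Theorem \ref{main} applies. So assume $g'(\infty)=0$, and put
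\[
L_n=\inf\{u\ge0:\ g'(u)\le1/n\}.
\]
These numbers are finite and tend to $\infty$. On $]L_n,L_{n+1}[$ we have $1/(n+1)<g'\le1/n$. By \eqref{taylor}, $\Lambda(q+1)\le3e^\kappa\Lambda(q)$. Hence \eqref{T} is equivalent to
\begin{equation}\label{Ts}
\sum_n\frac{L_{n+1}-L_n}{n\lambda(n)}=\infty .
\end{equation}
Step 1 proves (i), and Steps 2--4 prove (ii).

\medskip\noindent\textbf{Step 1: a moving boundary.} Let $U=Y-Y'$ be the difference of two solutions as in (i). It is of class (D). Fix $\sigma$ and $\varepsilon$, and take $\Gamma$ as in Step 1 of the proof of Theorem \ref{main}. For every $\rho\ge\sigma$ such that $\Gamma$ is bounded on $[0,\rho]$, \eqref{use} gives
\begin{equation}\label{red}
\E|U_\sigma|\le\E\big[|\Gamma_\rho|(|Y_\rho|+|Y'_\rho|);\rho<T\big]+\varepsilon c_0T .
\end{equation}
We shall take for $\rho$ the time at which $|\Gamma|$ reaches a deterministic curve.

Put $r_n=2n+2$ if $\kappa=0$ and $r_n=n+2$ if $\kappa>0$. In both cases
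\[
w_n:=\frac{(n+1)\Lambda(1+r_n)}{r_n-n-1}\le c\,n\lambda(n).
\]
Fix $a>0$, define $u_a$ by $g(u_a)=a+\kappa$, and take $m$ with $L_m>u_a$. Let $u(t)$ start from $u(0)=L_m$ and cross each interval $[L_n,L_{n+1}]$, $n\ge m$, at speed $w_n$. By \eqref{Ts}, $u$ stays finite on $[0,T]$. Set $r(0)=r_m$, and $r(t)=r_n$ for $t>0$ with $L_n<u(t)\le L_{n+1}$. This is a nondecreasing left-continuous step function with finitely many steps. Define
\[
x(t)=g(u(t))-a-\kappa>0,\qquad\rho=\inf\{t:|\Gamma_t|\ge e^{x(t)}\}\wedge T .
\]
Then $\rho\ge\sigma$ and $P(\rho<T)\le c_0^2e^{-2x(0)}$. A jump multiplies $|\Gamma|$ by at most $e^\kappa$, so
\begin{equation}\label{over}
|\Gamma_t|\le e^{g(u(t))-a}\qquad\text{for }t\le\rho .
\end{equation}

Consider the process
\[
H_t=|\Gamma_t|\,e^{u(t)}\big(|\Gamma_t|e^{-x(t)}\big)^{r(t)} .
\]
On an interval where $r=r_n$ we have $H=|\Gamma|^{1+r_n}e^{u-r_nx}$ and, a.e.,
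\[
(u-r_nx)'=w_n\big(1-r_ng'(u)\big)\le-\Lambda(1+r_n).
\]
By Lemma \ref{mom}, $H$ is a supermartingale on this interval. At a time $t<\rho$ where $r$ increases, $H_{t+}\le H_t$ because $|\Gamma_t|<e^{x(t)}$. Hence $\E H_\rho\le H_0=\exp(L_m-r_mx(0))$. Since $g'>1/m$ on $[0,L_m[$, we have $L_m-u_a\le m\,x(0)$. Thus $\E H_\rho\le e^{u_a-x(0)}$.

On $\{\rho<T\}$ we have $H_\rho\ge|\Gamma_\rho|e^{u(\rho)}$. On $\{|Y_\rho|\ge e^{u(\rho)}\}$, \eqref{over} gives $|\Gamma_\rho Y_\rho|\le e^{-a}\Phi(|Y_\rho|)$. Therefore
\[
\E\big[|\Gamma_\rho Y_\rho|;\rho<T\big]\le e^{-a}\sup_\tau\E\Phi(|Y_\tau|)+e^{u_a-x(0)} .
\]
Let $m\to\infty$, so that $x(0)\to\infty$, and then let $a\to\infty$. The left side tends to $0$ if the supremum is finite. It also tends to $0$ if $Y\in\cD$, by \eqref{ui}. The same holds for $Y'$. Now \eqref{red} gives $Y=Y'$, and the other components agree as in Theorem \ref{main}.

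\medskip\noindent\textbf{Step 2: choice of parameters.} From now on the series in \eqref{Ts} converges. Choose $\theta_n\in\Theta$ with $\Lambda_n:=\Lambda_{\theta_n}(n+1)\ge\Lambda(n+1)/2$. With $h(s)=s\log s-s+1\ge0$, put
\[
v_n=n\Lambda'_{\theta_n}(n+1)-\Lambda_n=\tfrac12K^2n^2+\int_E(1+\theta_n)\,h\big((1+\theta_n)^n\big)d\nu .
\]
We claim that $v_n\ge c\,n\lambda(n)$ for large $n$. This is clear if $\kappa=0$. If $\kappa>0$, there are $\delta>0$ and $\theta\in\Theta$ with $\nu(\theta\ge2\delta)>0$. So $\lambda(n)\ge c(1+2\delta)^n$ for large $n$. By \eqref{taylor}, the Brownian term and the set $\{\theta_n\le\delta\}$ contribute $O(n^2(1+\delta)^n)=o(\lambda(n))$ to $\Lambda_n$. Hence $\int_{\{\theta_n>\delta\}}(1+\theta_n)^{n+1}d\nu\ge\lambda(n)/3$ for large $n$. It follows that $v_n\ge(n\log(1+\delta)-1)\lambda(n)/3$, which proves the claim.

Put $\ell_n=L_n+n$. The series $\sum(1+n\kappa)/v_n$ converges in both cases. We can thus fix $n_0$ with
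\begin{equation}\label{time}
\sum_{n\ge n_0}\frac{\ell_{n+1}-\ell_n+n\kappa}{v_n}\le\frac T2 .
\end{equation}
For $n\ge n_0$ let $g_n$ be the affine function of slope $1/n$ determined by $g_{n_0}(\ell_{n_0})=0$ and $g_{n+1}(\ell_{n+1})=g_n(\ell_{n+1})$. The function $\tilde g=\inf_ng_n$ equals $g_n$ on $[\ell_n,\ell_{n+1}]$. On that interval $g'\le1/n$, so $\tilde g-g$ is nondecreasing on $[\ell_{n_0},\infty)$. Moreover
\[
\tilde g(\ell_n)=\sum_{j=n_0}^{n-1}\frac{L_{j+1}-L_j+1}j\ge g(L_n)-g(L_{n_0})+\sum_{j=n_0}^{n-1}\frac1j,\qquad g(\ell_n)\le g(L_n)+1 .
\]
Hence $\tilde g-g\to\infty$. For $x>0$ put $\Phi_n(x)=xe^{g_n(\log x)}$, which is a multiple of $x^{1+1/n}$, and $\tilde\Phi=\inf_n\Phi_n$. We have shown that $\Phi=o(\tilde\Phi)$ at infinity.

\medskip\noindent\textbf{Step 3: a process in $\cD_\Phi$.} We define positive processes $\Gamma$, $X$ and stopping times $S_n$ recursively. Start from $S_{n_0}=0$, $\Gamma_0=1$ and $X_0=e^{\ell_{n_0}}$. From time $S_n$ on, let $\Gamma$ have the kernel $(K,\theta_n)$, and put
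\[
X_t=X_{S_n}\Big(\frac{\Gamma_t}{\Gamma_{S_n}}\Big)^ne^{-(t-S_n)\Lambda_n}\quad\text{up to}\quad S_{n+1}=\inf\{t\ge S_n:X_t\ge e^{\ell_{n+1}}\}\wedge T .
\]
On $[S_n,S_{n+1}]$ the process $D_t=(\Gamma_t/\Gamma_{S_n})^{n+1}e^{-(t-S_n)\Lambda_n}$ is a martingale, and
\begin{equation}\label{stage}
\Gamma_tX_t=\Gamma_{S_n}X_{S_n}D_t,\qquad\Phi_n(X_t)=\Phi_n(X_{S_n})D_te^{-(t-S_n)\Lambda_n/n}.
\end{equation}
So $\Phi_n(X)$ is a supermartingale on this interval. If $S_{n+1}<T$, then $X_{S_{n+1}}\ge e^{\ell_{n+1}}$, and therefore $\Phi_{n+1}(X_{S_{n+1}})\le\Phi_n(X_{S_{n+1}})$. For every stopping time $\tau$, the quantity
\[
\E[\tilde\Phi(X_\tau);\tau\le S_n]+\E[\Phi_n(X_{S_n});\tau>S_n]
\]
is thus nonincreasing in $n$. It equals $X_0$ for $n=n_0$. Taking $\tau=T$ gives $P(S_n<T)\le X_0e^{-\ell_n}\to0$. So $S_n=T$ eventually, and $\Gamma$ and $X$ are defined on $[0,T]$. Letting $n\to\infty$ gives $\sup_\tau\E\tilde\Phi(X_\tau)\le X_0$. Since $\Phi=o(\tilde\Phi)$, we conclude that $X\in\cD_\Phi$.

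The jumps of $\log X$ on $]S_n,S_{n+1}]$ are at most $n\kappa$. Hence $X$ is locally bounded, and
\begin{equation}\label{incr}
\log X_{S_{n+1}}-\log X_{S_n}\le\ell_{n+1}-\ell_n+n\kappa .
\end{equation}

\medskip\noindent\textbf{Step 4: loss of mass.} By \eqref{stage}, $\Gamma X$ stopped at $S_m$ is a martingale. Let $Q_m$ have the density $\Gamma_{S_m}X_{S_m}/X_0$. We apply Girsanov's theorem on $]S_n,S_{n+1}]$, $n<m$. Under $Q_m$, the process $W$ has drift $(n+1)K$ there, and $N$ has intensity $(1+\theta_n)^{n+1}\nu$. The drift of $\log\Gamma$ is therefore
\[
\big(n+\tfrac12\big)K^2+\int_E\big((1+\theta_n)^{n+1}\log(1+\theta_n)-\theta_n\big)d\nu=\Lambda'_{\theta_n}(n+1).
\]
So, on this interval, $\log X_t-v_nt$ has the increments of a square-integrable $Q_m$-martingale. By \eqref{incr},
\[
v_n\,\E^{Q_m}[S_{n+1}-S_n]\le\ell_{n+1}-\ell_n+n\kappa .
\]
By \eqref{time}, $\E^{Q_m}S_m\le T/2$, and so $Q_m(S_m=T)\le1/2$. This says that $\E[\Gamma_TX_T;S_m=T]\le X_0/2$. Letting $m\to\infty$ gives $\E[\Gamma_TX_T]\le X_0/2$.

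Define the c\`adl\`ag process
\[
Y_t=X_t-\Gamma_t^{-1}\,\E[\Gamma_TX_T\mid\cF_t].
\]
The positive local martingale $\Gamma X$ is a supermartingale, so $0\le Y\le X$ and $Y\in\cD_\Phi$. Also $Y_T=0$ and $\E Y_0\ge X_0/2>0$. As a locally bounded semimartingale, $Y$ can be written $Y_0+M+V$, with $V$ predictable of finite variation and $M$ a locally bounded local martingale. By \eqref{jensen}, the coefficients of $M$ satisfy $\int_0^T\|k_t\|^2_\nu dt<\infty$.

Let $\theta_t=\theta_n$ on $]S_n,S_{n+1}]$. By the product rule, the predictable finite variation part of $\Gamma Y$ is
\[
\int\Gamma_{t-}\big(dV_t+(KZ_t+\langle\theta_t,k_t\rangle_\nu)dt\big).
\]
It vanishes because $\Gamma Y$ is a local martingale. Since $\Gamma_->0$, we get $dV_t=-f(t,Z_t,k_t)dt$. Thus $(Y,M,0,0)$ solves the RBSDE with obstacle $0$.
\end{proof}

Examples \ref{brown}--\ref{ball} in the Appendix make both theorems explicit.

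\section{Optimal stopping with $f$-conditional expectations}\label{os}

\subsection{Formulation of the problem}

We return to a general set $\Theta$. Let $f$ be an admissible driver with $\int_0^\cdot|f^0_s|ds\in\cD$, and let the reward $\xi$ belong to $\cD$. For a stopping time $\tau$, the process $\xi_\tau\one_{\{t=T\}}$ belongs to $\cD$, because $\E[|\Gamma_T|\mid\cF_\tau]\le c_0|\Gamma_\tau|$. Apply Theorem \ref{main} with the driver $f\one_{\{t\le\tau\}}$ and with the obstacle equal to $-\infty$ on $[0,T)$ and to $\xi_\tau$ at $T$. Its solution in $\cD$ has $A=C=0$. We denote its first component by $\cE^f_{\cdot,\tau}(\xi_\tau)$. It equals $\xi_\tau$ on $[\tau,T]$. For Lipschitz drivers and square-integrable data it is the usual $f$-conditional expectation.

The problem is to maximize $\cE^f_{S,\tau}(\xi_\tau)$ over $\tau\in\cT_{S,T}$. In the presence of jumps, these operators are monotone only under an additional condition.

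\begin{assumption}\label{royer}
For all $(\omega,t,y,z,k,k')$,
\[
f(t,y,z,k)-f(t,y,z,k')\le\sup_{\theta\in\Theta}\int_E\big(\theta\,(k-k')^++(\theta\wedge1)(k-k')^-\big)d\nu .
\]
\end{assumption}

The condition used in \cite{GIOOQ}, which goes back to \cite{Ro,QS1}, bounds the left side by $\langle\gamma,k-k'\rangle_\nu$ for some $\gamma\ge-1$ with $\|\gamma\|_\nu\le K$. Taking $\theta=|\gamma|$ shows that it implies Assumption \ref{royer} for $\Theta=\{\theta\ge0:\|\theta\|_\nu\le K\}$. The drivers in Theorems \ref{exist}(ii) and \ref{uniq}(ii) satisfy Assumption \ref{royer}, so imposing it does not change either criterion.

\subsection{The value function as the solution of the RBSDE}

\begin{theorem}[Characterization]\label{stop}
Let $f$ and $\xi$ be as above, and suppose that Assumption \ref{royer} holds. Let $Y\in\cD$ be the solution of the RBSDE with parameters $(f,\xi)$, and let $S$ be a stopping time.

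\emph{(i)} We have $Y_S=\esssup_{\tau\in\cT_{S,T}}\cE^f_{S,\tau}(\xi_\tau)$ a.s.

\emph{(ii)} Let $\varepsilon>0$ and $\tau^\varepsilon=\inf\{t\ge S:Y_t\le\xi_t+\varepsilon\}$. If $\xi$ is right upper-semicontinuous, then $Y_S\le\cE^f_{S,\tau^\varepsilon}(\xi_{\tau^\varepsilon})+e^{\mu T}\varepsilon$ a.s.
\end{theorem}

\begin{proof}
We make the change of Remark \ref{mu}, on $[0,\tau]$ for the process $X=\cE^f_{\cdot,\tau}(\xi_\tau)$. On $[S,\tau]$ we split the drivers of $X-Y$ and $Y-X$ as in Step 1 of the proof of Theorem \ref{main}. By Assumption \ref{royer}, Lemma \ref{lin}(ii) applies to both.

For $U=X-Y$ the reflection terms are nonpositive and $U_\tau\le0$. So \eqref{use} gives $U_S^+\le\varepsilon T$ for every $\varepsilon$, that is, $X_S\le Y_S$.

For the converse, put $V_t=A_t-A_S+C_{t-}-C_{S-}$ for $t\ge S$. By \eqref{sko}, $V_{\tau^\varepsilon}=0$. The inequality $Y\le\xi+\varepsilon$ may fail at $\tau^\varepsilon$, so we allow a short delay. Consider the times, possibly infinite,
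\[
\alpha=\inf\{t\ge S:A_t-A_S\ge\varepsilon\},\qquad\gamma=\inf\{t\ge S:C_t-C_{S-}\ge\varepsilon\}.
\]
The time $\alpha$ is predictable and $\alpha>\tau^\varepsilon$. An announcing sequence gives a stopping time $\alpha'$ with $S\le\alpha'<\alpha$ and $P(\alpha'\le\tau^\varepsilon)<\varepsilon/2$. We have $\gamma\ge\tau^\varepsilon$. On $\{Y_{\tau^\varepsilon}>\xi_{\tau^\varepsilon}+\varepsilon\}$ we have $\tau^\varepsilon<T$ and $\Delta C_{\tau^\varepsilon}=0$, so $\gamma>\tau^\varepsilon$ there.

Let $\rho=\alpha'\wedge\gamma\wedge T$. Then $V_\rho\le2\varepsilon$, and the projection of the optional set $\{S\le t\le\rho:Y_t\le\xi_t+\varepsilon\}$ contains $\{\alpha'>\tau^\varepsilon\}$. By the section theorem there is a stopping time $\tau\in[S,\rho]$ with $P(Y_\tau>\xi_\tau+\varepsilon)\le\varepsilon$. For this $\tau$, apply \eqref{use} to $(Y-X)^+$. Since $\E\sup_t\Gamma_t\le2c_0$, we get
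\[
\E(Y_S-X_S)^+\le\varepsilon(1+T+4c_0)+\E\big[\Gamma_\tau(Y_\tau-\xi_\tau);Y_\tau>\xi_\tau+\varepsilon\big].
\]
By \eqref{ui}, the right side tends to $0$ with $\varepsilon$. This proves (i).

For (ii) we first argue as in \cite{GIOOQ}, in the original variables. If $Y_{\tau^\varepsilon}>\xi_{\tau^\varepsilon}+\varepsilon$, then $Y$ has no right jump at $\tau^\varepsilon$. Hence $Y_{\tau^\varepsilon}\le\limsup_{t\downarrow\tau^\varepsilon}\xi_t+\varepsilon\le\xi_{\tau^\varepsilon}+\varepsilon$, a contradiction. After the change of Remark \ref{mu}, we thus have $Y_{\tau^\varepsilon}-\xi_{\tau^\varepsilon}\le e^{\mu T}\varepsilon$, and there is no reflection on $[S,\tau^\varepsilon]$. Apply \eqref{use} to $(Y-X)^+$ with $\tau=\tau^\varepsilon$, and let the linearization error tend to $0$.
\end{proof}

\section{Further developments}\label{further}

The two criteria are sharp among gauges and for the whole class of drivers attached to $(K,\Theta)$. A particular driver may need less, as happens under sublinear growth \cite{BDHPS,KRS}. We have not determined the uniqueness classes when $\Theta$ is unbounded in $L^\infty_\nu$, nor the critical function when Assumption \ref{qstar} fails. Theorems \ref{main} and \ref{stop} do hold in both cases. Random Lipschitz coefficients and general integrators \cite{PR}, and equations with two obstacles, are not treated here.

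\appendix
\section{Appendix}

\begin{theorem}[{\cite[Section 4]{GIOQ}}]\label{L2}
In the setting of Section \ref{prel}, let $\xi\in\cS^2$. Let $f$ be a predictable driver that is uniformly Lipschitz in $(y,z,k)\in\R^2\times L^2_\nu$, with $\E\int_0^T|f^0_t|^2dt<\infty$. Then \eqref{eq}--\eqref{sko} has a unique solution such that $Y,A,C\in\cS^2$ and $M$ is a square-integrable martingale.
\end{theorem}

\begin{theorem}[Gal'chouk--Lenglart \cite{Ga,Le}]\label{GL}
Let $X_t=X^r_t+\sum_{s<t}\Delta_+X_s$ be an optional process, where $X^r$ is a c\`adl\`ag semimartingale with continuous martingale part $X^c$, and $\sum_s|\Delta_+X_s|<\infty$. For $\varphi\in C^2(\R)$,
\begin{align*}
\varphi(X_t)={}&\varphi(X_0)+\int_{]0,t]}\varphi'(X_{s-})dX^r_s+\frac12\int_0^t\varphi''(X_{s-})d\langle X^c\rangle_s\\
&+\sum_{0<s\le t}\big(\varphi(X_s)-\varphi(X_{s-})-\varphi'(X_{s-})\Delta X_s\big)+\sum_{0\le s<t}\big(\varphi(X_{s+})-\varphi(X_s)\big).
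\end{align*}
\end{theorem}

The product rule follows by polarization. For convex $\varphi$ and $t\ge\sigma$ we obtain
\begin{equation}\label{convex}
\varphi(X_t)-\varphi(X_\sigma)\ge\int_{]\sigma,t]}\varphi'(X_{s-})dX^r_s+\sum_{\sigma\le s<t}\varphi'(X_s)\Delta_+X_s .
\end{equation}
This extends to $\varphi(x)=|x|$ with $\varphi'=\sgn$, and to $\varphi(x)=x^+$ with $\varphi'=\one_{(0,\infty)}$. It suffices to approximate $\varphi$ by smooth convex functions whose derivatives converge boundedly and pointwise.

\begin{theorem}[Optional section {\cite[IV.84]{DM}}]
Let $O$ be an optional set with projection $\pi(O)$ on $\Omega$, and let $\delta>0$. There is a stopping time $\tau$, possibly infinite, such that $(\omega,\tau(\omega))\in O$ on $\{\tau<\infty\}$ and $P(\tau<\infty)\ge P(\pi(O))-\delta$.
\end{theorem}

Applied to $\{|X|>a\}$ for an optional process $X$, this gives
\begin{equation}\label{weak}
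P\Big(\sup_t|X_t|>a\Big)\le\frac1a\sup_\tau\E|X_\tau| .
\end{equation}

In the examples below, the formulas for $g$ are meant for large $u$.

\begin{example}[No dependence on the jump variable]\label{brown}
Let $\Theta=\{0\}$ and $K>0$. Minimizing in \eqref{Psi} gives, for large $x$,
\[
\Psi(x)=x\exp\big(K\sqrt{2T\log x}+K^2T/2\big),
\]
which is equivalent to the critical function of \cite{FH}. Condition \eqref{T} becomes $\int^\infty g'(u)^2du=\infty$. For $g(u)=\sqrt u\,(\log u)^{-\alpha}$, uniqueness therefore holds in $\cD_\Phi$ if and only if $\alpha\le1/2$.

The failure of uniqueness in class (D) can also be seen directly. Put $Y_T=0$ and, for $t<T$,
\[
Y_t=\Big(1-\frac tT\Big)^K\exp\Big(\int_0^t\frac{dW_s}{T-s}-\frac12\int_0^t\frac{ds}{(T-s)^2}\Big),\qquad Z_t=\frac{Y_t}{T-t}.
\]
Then $dY=-KZ\,dt+Z\,dW$. As $t\uparrow T$ we have $\log Y_t\sim-1/(2(T-t))$, so $Y$ is continuous and $\int_0^TZ_t^2dt<\infty$. The exponential is a martingale on each $[0,t]$, $t<T$, and $\E[Y_\tau;\tau>t]\le(1-t/T)^K$. Hence $Y$ is of class (D).
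\end{example}

\begin{example}[Bounded jump slopes]
Let $0<\kappa<\infty$. Then $q^{-1}\log\Lambda(q)\to\kappa$. With $u=\log x$,
\[
\log\frac{\Psi(x)}x=\inf_{r\ge1}\frac{u+T\Lambda(1+r)}r\sim\frac{\kappa u}{\log u}.
\]
Indeed, $\Lambda(1+r)=o(u)$ for $r=(1-\delta)\kappa^{-1}\log u$, while $T\Lambda(1+r)/r\ge u$ for $r\ge(1+\delta)\kappa^{-1}\log u$ and $u$ large. The leading term depends neither on $T$ nor on $K$.

For $g(u)=\beta u/\log u$, the integrand in \eqref{T} is $u^{-\kappa/\beta+o(1)}$. If $\beta>\kappa$, data in $\cD_\Phi$ give a solution in $\cD$, and $\cD_\Phi$ is a uniqueness class. If $\beta<\kappa$, both statements fail.

For a Poisson process, that is, when $\nu$ is a Dirac mass, $\lambda(r)$ is comparable to $e^{\kappa r}$. The gauge with $g'(u)=\kappa/(\log u+\alpha\log\log u)$ then gives uniqueness if and only if $\alpha\le0$.
\end{example}

\begin{example}[The $L^2_\nu$-Lipschitz condition]\label{ball}
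Let $K>0$ and $\Theta=\{\theta\ge0:\|\theta\|_\nu\le K\}$, as in \cite{GIOOQ}. If the positive values of $\nu$ are bounded away from $0$, then $\Theta$ is bounded in $L^\infty_\nu$ and the previous examples apply. Otherwise, the functions $K\nu(H)^{-1/2}\one_H$ show that $q_*=2$. Then $\Psi(x)=c_0^2x^2$. In this case the assumption $\xi\in\cS^2$ of \cite{GIOOQ,GIOQ} can be weakened to $\xi_T\in L^2$ and $(\xi^+)^2$ of class (D). By Theorem \ref{exist}(ii), it cannot be weakened to $\xi\in\cD_\Phi$ for any gauge with $\liminf\Phi(x)/x^2=0$.
\end{example}

\end{document}
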